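\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}

\title{A Higman embedding theorem for MF groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A countable group is MF if it can be approximated by unitary matrices in the operator norm.

We prove that a finitely generated group embeds into a finitely presented MF group if and only if it is recursively presented and MF. The same holds for the class of groups whose full C*-algebra is MF, and in both cases solvability of the word problem can be preserved. We also show that every recursively presented group has a finitely presented overgroup to which all its asymptotic representations extend, after adding a direct summand. As an application, there is a finitely presented MF group that contains every countable group of complex matrices.
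\end{abstract}

\section{Introduction}

Finitely many relations can encode arbitrary computations. This is the content of Higman's embedding theorem \cite{Higman}: the finitely generated subgroups of finitely presented groups are exactly the finitely generated groups with a recursive presentation. For any class of groups that is closed under subgroups one can ask whether the theorem holds inside the class. Does every recursively presented member embed into a finitely presented member?

The answer is positive for groups with solvable word problem, by a theorem of Clapham \cite{Clapham}, and Sapir proved a version for aspherical presentations \cite{Sapir}. For approximation properties the answer can be negative. A finitely presented residually finite group has solvable word problem, while a recursively presented one need not \cite{Meskin}. Rauzy showed that even a finitely generated residually finite group with solvable word problem may have no finitely presented residually finite overgroup \cite{Rauzy}.

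In this paper we answer the question for MF groups. These were introduced by Carri\'on, Dadarlat and Eckhardt \cite{CDE}, following the work of Blackadar and Kirchberg on C*-algebras \cite{BK}. The class contains all residually finite groups and, by \cite{TWW}, all amenable groups. It is now known not to contain all groups \cite{Eckhardt}. In contrast to the residually finite case, the obvious necessary conditions turn out to be sufficient.

\medskip

{\bf Theorem A} (Cor. \ref{higmanMF}) {\it A finitely generated group embeds into a finitely presented MF group if and only if it is recursively presented and MF.}

\medskip

A stronger requirement on a group is that its full C*-algebra be MF. Higman's theorem holds in this class too.

\medskip

{\bf Theorem B} (Cor. \ref{higmanMF}) {\it A finitely generated group $G$ embeds into a finitely presented group $H$ such that $C^*(H)$ is MF if and only if $G$ is recursively presented and $C^*(G)$ is MF.}

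\medskip

Both theorems follow from a statement that needs no approximation hypothesis. We call a unitary representation {\it matricial} if it is weakly contained in an asymptotic representation by matrices.

\medskip

{\bf Theorem C} (Th. \ref{main}) {\it Every recursively presented group $G$ embeds into a finitely presented group $H$ with the following two properties.
\begin{itemize}
\item[(i)] Every asymptotic representation of $G$ is a direct summand of the restriction of an asymptotic representation of $H$.
\item[(ii)] A unitary representation of $H$ is matricial if and only if its restriction to $G$ is matricial.
\end{itemize}}

\medskip

If $G$ is finitely generated and has solvable word problem, then $H$ can be chosen to have solvable word problem ({\bf Th. \ref{wordProblem}}). Along the way we show that every countable MF group embeds into a $3$-generated MF group ({\bf Th. \ref{threeGenerators}}). It follows that every recursively presented amenable group embeds into a finitely presented group with MF full C*-algebra ({\bf Cor. \ref{amenable}}), and that one finitely presented MF group contains all countable subgroups of all the groups $GL_n(\mathbb C)$ ({\bf Cor. \ref{linear}}).

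\medskip

The group theory that we use is classical: $H$ is built from Mihailova's fibre product \cite{Mihailova} by Higman's rope trick \cite[Ch. IV]{LS}. The difficulty is to approximate it. Permanence results for the MF property were obtained by Schafhauser \cite{Schafhauser} for certain amalgams of amenable groups, and by Shulman \cite{ShulmanMF}, who treated in particular HNN-extensions in which the stable letter centralizes a subalgebra. We use Shulman's theorem, which covers every step of the construction except the last. The last step is an HNN-extension along two different embeddings of a double $D=F\ast_R F$ of a free group. For this step we must find an asymptotic representation in which the two embeddings become unitarily equivalent.

We do this with two new results. First, if $\tau$ is any asymptotic representation of $D$, then $\tau\oplus\bar\tau$ becomes equivalent to a trivial one after the same summand is added to both (Th. \ref{stablyTrivial}). Second, this summand can be enlarged so that it extends to the finitely presented group in which $D$ sits (Cor. \ref{extensionDouble}). The first result is in the spirit of the stable uniqueness theorems for approximate representations discussed in \cite{Willett} and \cite{Zhang}. Our proof of it uses no K-theory and applies to every subgroup $R$.

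\section{Preliminaries}

All groups are countable and discrete, and all Hilbert spaces are separable. A group is {\it recursively presented} if it has a presentation with finitely or countably many generators and a recursively enumerable set of relators.

\subsection{Asymptotic representations}

For a sequence $(k_n)$ of positive integers we write
$$\cQ=\prod M_{k_n}\Big/\bigoplus M_{k_n},$$
and we leave the sequence out of the notation. A separable C*-algebra is {\it MF} if it embeds into some $\cQ$ \cite{BK}. If the algebra is unital, then by passing to corners one can make the embedding unital.

An {\it asymptotic representation} of a group $G$, of dimension $(k_n)$, is a homomorphism $\rho: G\to\cU(\cQ)$. It is given by maps $\rho_n: G\to \cU(k_n)$ such that
$$\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|\to 0,\qquad g,h\in G.$$
When $G$ is free, the maps $\rho_n$ can be chosen to be homomorphisms. Direct sums $\rho\oplus\rho'$ and complex conjugates $\bar\rho$ are formed coordinatewise. We write $\rho\cong\rho'$ if $\rho$ and $\rho'$ have the same dimension and are conjugate by a unitary of $\cQ$. The trivial asymptotic representation, of whichever dimension is needed, is denoted by $1$.

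\begin{definition} An inclusion of groups $G\le H$ has the {\it extension property} if every asymptotic representation of $G$ is a direct summand of the restriction of an asymptotic representation of $H$.
\end{definition}

This property is transitive, and it holds when $G$ is a retract of $H$.

\subsection{MF groups and matricial representations}

\begin{definition} (\cite{CDE}) A group is {\it MF} if it has an injective asymptotic representation.
\end{definition}

For homomorphisms $\Pi$ and $\rho$ from $G$ to unitary groups of C*-algebras, we write $\Pi\prec\rho$ if $\|\Pi(x)\|\le\|\rho(x)\|$ for all $x\in\mathbb C[G]$. A unitary representation $\Pi$ is {\it matricial} if $\Pi\prec\rho$ for some asymptotic representation $\rho$. Equivalently, $\Pi\prec\rho$ for some homomorphism $\rho$ to the unitary group of an MF algebra.

\begin{lemma}\label{dictionary} (a) $C^*(G)$ is MF if and only if every unitary representation of $G$ is matricial.

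(b) $G$ is MF if and only if its regular representation $\lambda_G$ is matricial.
\end{lemma}

\begin{proof} Part (a) follows by considering a faithful representation of $C^*(G)$. If $\lambda_G\prec\rho$, then $\|\rho(g)-1\|\ge\sqrt2$ for $g\ne1$, so $G$ is MF.

The converse is a standard amplification argument. Let $\rho$ be an injective asymptotic representation, let $E\subset G$ be finite and let $\epsilon>0$. Fix $g\in E\setminus\{1\}$. There is $c>0$ such that, for infinitely many $n$, the matrix $\rho_n(g)$ has an eigenvalue $z$ with $|z-1|\ge c$. For these $n$ there is a unit vector $\xi$ with
$$|\langle(\rho_n(g)\oplus1)\xi,\xi\rangle|=|1+z|/2\le(1-c^2/4)^{1/2}.$$
Choose $m$ so that the $m$-th power of the right-hand side is less than $\epsilon$. Then choose one of these $n$ so large that $(\rho_n\oplus1)^{\otimes m}$ is multiplicative on $E$ up to $\epsilon/|E|$. The tensor product of these maps over $g\in E\setminus\{1\}$ is multiplicative on $E$ up to $\epsilon$, and it has a unit vector whose coefficient function is less than $\epsilon$ in modulus on $E\setminus\{1\}$.

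Letting $E$ increase to $G$ and $\epsilon$ tend to $0$, we obtain an asymptotic representation $\sigma$. A limit of the vector states along an ultrafilter is a state on $\cQ$ that vanishes on $\sigma(g)$ for all $g\ne1$. By the GNS construction, $\lambda_G\prec\sigma$.
\end{proof}

\begin{definition} A group $H$ is {\it MF relative to} a subgroup $G$ if every unitary representation of $H$ with matricial restriction to $G$ is matricial.
\end{definition}

\begin{remark}\label{relative} This property is also transitive. Suppose $H$ is MF relative to $G$. By Lemma \ref{dictionary}(a), if $C^*(G)$ is MF, then so is $C^*(H)$. Since $\lambda_H|_G$ is a multiple of $\lambda_G$, Lemma \ref{dictionary}(b) shows that if $G$ is MF, then so is $H$.
\end{remark}

\subsection{Two results on MF C*-algebras}

Let $\cH$ be an infinite-dimensional Hilbert space with a fixed orthonormal basis, and let $\cW_j$ be the span of the first $j$ basis vectors. Denote by $\cD$ the unital C*-algebra of those bounded sequences $(x_j)\in\prod B(\cW_j)$ that have a $\ast$-strong limit in $B(\cH)$. Taking this limit is a surjective $\ast$-homomorphism $q:\cD\to B(\cH)$. We will use the following two theorems of Shulman.

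\begin{theorem}\label{lifting} {\rm(\cite[Th. 14]{ShulmanLifting}, see also \cite[Sec. 3]{ShulmanMF})} Let $A$ be a separable MF algebra and let $\Pi: A\to B(\cH)$ be a $\ast$-homomorphism. Then there are maps $\varphi_m: A\to\cD$, $m\in\mathbb N$, with $q\circ\varphi_m=\Pi$, which are pointwise bounded and, pointwise in norm as $m\to\infty$, asymptotically linear, multiplicative and $\ast$-preserving.
\end{theorem}

\begin{theorem}\label{central} {\rm(\cite[Sec. 5]{ShulmanMF})} Let $A$ be a separable unital MF algebra and let $B\subset A$ be a C*-subalgebra. Then the universal unital C*-algebra generated by $A$ and a unitary commuting with $B$ is MF.
\end{theorem}

\subsection{Homotopy and stable equivalence}

Asymptotic representations $\rho,\rho'$ of $G$ are {\it stably equivalent}, written $\rho\sim\rho'$, if $\rho\oplus\theta\cong\rho'\oplus\theta$ for some asymptotic representation $\theta$. This means that they define the same element $\langle\rho\rangle=\langle\rho'\rangle$ in the Grothendieck group of the semigroup of asymptotic representations of $G$ modulo $\cong$.

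Write $G=\langle X\mid\mathcal R\rangle$ and let $F(X)$ be the free group on $X$. A {\it homotopy} from $\rho$ to $\rho'$ is a family of homomorphisms $\rho_{n,t}: F(X)\to\cU(k_n)$, $t\in[0,1]$, such that $\rho_{n,t}(x)$ is continuous in $t$ for each $n$ and $x\in X$,
$$\lim_{n\to\infty}\ \sup_t\|\rho_{n,t}(r)-1\|=0,\qquad r\in\mathcal R,$$
and the sequences $(\rho_{n,0})$ and $(\rho_{n,1})$ induce $\rho$ and $\rho'$. The paths are not required to be equicontinuous in $n$. Since $\cU(k)$ is path connected, every asymptotic representation of a free group is therefore homotopic to $1$.

The next lemma is the well-known subdivision argument; see \cite{Dadarlat}, or \cite[Prop. 2.4]{Zhang}, where a version for groups is attributed to Weinberger, Wu and Yu.

\begin{lemma}\label{homotopy} Homotopic asymptotic representations are stably equivalent.
\end{lemma}

\begin{proof} Enumerate $X$. Choose $N=N(n)\ge2$ such that $\rho_{n,j/N}$ and $\rho_{n,(j+1)/N}$ differ by less than $1/n$ on the first $n$ generators, for $0\le j<N$. The maps $\theta_n=\bigoplus_{j=1}^{N-1}\rho_{n,j/N}$ induce an asymptotic representation $\theta$ of $G$, and $\rho\oplus\theta=\theta\oplus\rho'$.
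\end{proof}

\section{HNN-extensions}

We first reduce the approximation of an HNN-extension to an extension problem.

\begin{proposition}\label{HNN} Let $C\le\Gamma$ be groups, let $\alpha: C\to\Gamma$ be an injective homomorphism, and let
$$H=\langle\Gamma,s\mid scs^{-1}=\alpha(c),\ c\in C\rangle.$$
If $\Gamma\le H$ has the extension property, then $H$ is MF relative to $\Gamma$.
\end{proposition}

\begin{proof} Let $\Pi$ be a unitary representation of $H$ such that $\Pi|_\Gamma$ is matricial. By the extension property there is an asymptotic representation $\rho$ of $H$ with $\Pi|_\Gamma\prec\rho|_\Gamma$. Let $A=C^*(\rho(H))$, and let $\tilde A$ be the universal unital C*-algebra generated by $A$ and a unitary $v$ commuting with $\rho(C)$. By Theorem \ref{central}, $\tilde A$ is MF. The formulas
$$\tilde\rho|_\Gamma=\rho|_\Gamma,\qquad\tilde\rho(s)=\rho(s)v$$
define a homomorphism $\tilde\rho: H\to\cU(\tilde A)$. It suffices to show that $\Pi\prec\tilde\rho$.

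The representation $\Pi|_\Gamma$ factors through the subalgebra $C^*(\rho(\Gamma))$ of $A$. Hence there is a unital representation $\kappa$ of $A$ such that $\Pi|_\Gamma$ is a subrepresentation of $\kappa\circ\rho|_\Gamma$. After replacing $\kappa$ by its infinite multiple, we have
$$\kappa\circ\rho|_\Gamma=\Pi|_\Gamma\oplus\Sigma,$$
where $\Sigma$ is unitarily equivalent to $\kappa\circ\rho|_\Gamma$. In particular $\Sigma$ extends to a unitary representation $\tilde\Sigma$ of $H$. For $c\in C$, the unitaries $\kappa(\rho(s))$ and $\Pi(s)\oplus\tilde\Sigma(s)$ both conjugate $\kappa(\rho(c))$ to $\kappa(\rho(\alpha(c)))$. So we can extend $\kappa$ to $\tilde A$ by
$$\kappa(v)=\kappa(\rho(s))^*\big(\Pi(s)\oplus\tilde\Sigma(s)\big).$$
Then $\kappa\circ\tilde\rho=\Pi\oplus\tilde\Sigma$, and therefore $\Pi\prec\tilde\rho$.
\end{proof}

An HNN-extension is {\it central} if $\alpha$ is the inclusion map. We say that $K$ is a {\it central tower} if it is obtained from the trivial group by finitely many central HNN-extensions. For example, a free group $\mathbb F$ of finite rank is a central tower, and so is $\mathbb F\times\mathbb F$.

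\begin{corollary}\label{tower} If $K$ is a central tower, then $K\times G$ is MF relative to $G$ for every group $G$. In particular, $C^*(K)$ is MF.
\end{corollary}

\begin{proof} A central HNN-extension retracts onto its base group, so Proposition \ref{HNN} applies to it. If $K$ is the central HNN-extension of $K_0$ over $C$, then $K\times G$ is the central HNN-extension of $K_0\times G$ over $C\times G$. Now use induction and Remark \ref{relative}.
\end{proof}

\section{Extending asymptotic representations}

The first lemma passes from infinite to finite dimensions while keeping control of commutators. The use of a quasicentral approximate unit in $\cD$ for this purpose is taken from \cite[Sec. 3]{ShulmanMF}.

\begin{lemma}\label{compress} Suppose $C^*(K)$ is MF. Let $\Pi$ be a unitary representation of $K$ on an infinite-dimensional Hilbert space $\cH$, let $T\in B(\cH)$ be a self-adjoint contraction, and let $\cV\subset\cH$ be a finite-dimensional subspace. For any finite $E\subset K$ and $\epsilon>0$ there are a finite-dimensional subspace $\cW\supset\cV$ of $\cH$, a map $\psi: K\to\cU(\cW)$ and a self-adjoint contraction $b\in B(\cW)$ such that, for $g,h\in E$,
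\begin{itemize}
\item[(i)] $\|\psi(gh)-\psi(g)\psi(h)\|<\epsilon$,
\item[(ii)] $\|[b,\psi(g)]\|<\|[T,\Pi(g)]\|+\epsilon$,
\item[(iii)] $\|(\psi(g)-\Pi(g))|_{\cV}\|<\epsilon$ and $\|(b-T)|_{\cV}\|<\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof} Define $\cD$ using an orthonormal basis of $\cH$ that begins with a basis of $\cV$. Let $\varphi_m: C^*(K)\to\cD$ be lifts of $\Pi$ as in Theorem \ref{lifting}. The elements $\varphi_m(g)+1-\varphi_m(1)$, $g\in K$, lift $\Pi(g)$, and they are asymptotically unitary and asymptotically multiplicative. Taking their unitary parts for one large $m$, we get unitaries $w(g)\in\cD$, $g\in E\cup E^2$, with $q(w(g))=\Pi(g)$ and
$$\|w(gh)-w(g)w(h)\|<\epsilon,\qquad g,h\in E.$$
For all other $g$ put $w(g)=1$.

Lift $T$ to a self-adjoint contraction $y\in\cD$. Let $(e_\mu)$ be an approximate unit of $\ker q$ that is quasicentral in $\cD$. Then each $y_\mu=(1-e_\mu)^{1/2}y(1-e_\mu)^{1/2}$ is a self-adjoint contraction lifting $T$, and for $g\in E$
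$$\lim_\mu\|[y_\mu,w(g)]\|=\lim_\mu\|(1-e_\mu)[y,w(g)]\|=\|[T,\Pi(g)]\|.$$
Fix $\mu$ with $\|[y_\mu,w(g)]\|<\|[T,\Pi(g)]\|+\epsilon$ for all $g\in E$. Let $\cW=\cW_j$, and let $\psi(g)$ and $b$ be the $j$-th coordinates of $w(g)$ and $y_\mu$. Then (i) and (ii) hold for every $j$. By strong convergence, (iii) holds for large $j$.
\end{proof}

\begin{proposition}\label{extension} Suppose $C^*(K)$ is MF. Let $F\le K$ be a free subgroup, let $L\le K$ be a finitely generated subgroup, and put $R=F\cap L$. Let $\tau$ be an asymptotic representation of $F$, and let $a\in\cQ$ be a self-adjoint contraction commuting with $\tau(R)$. Then there are an asymptotic representation $\psi$ of $K$ and a self-adjoint element $b$ commuting with $\psi(L)$ such that
$$\psi|_F=\tau\oplus\tau',\qquad b=a\oplus a'$$
for some $\tau'$ and $a'$.
\end{proposition}

\begin{proof} Represent $\tau$ by homomorphisms $\tau_n: F\to\cU(k_n)$, and $a$ by self-adjoint contractions $a_n$. Let $\Pi_n$ be the representation of $K$ induced from $\tau_n$. It acts on an orthogonal sum $\bigoplus_{x\in K/F}\cV_x$, where $\Pi_n(g)\cV_x=\cV_{gx}$. Over the base point $o=F$ we have $\cV_o=\mathbb C^{k_n}$, and $F$ acts there by $\tau_n$. We extend $a_n$ by zero to the whole space. If this space is finite-dimensional, we add an infinite-dimensional trivial representation.

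Let $S$ be a finite symmetric generating set of $L$. Give the orbit $Lo\subset K/F$ the metric $d$ of its Schreier graph with respect to $S$, and put
$$\chi_m(x)=\max\{0,\,1-d(o,x)/m\}.$$
This function has finite support, and $|\chi_m(\ell x)-\chi_m(x)|\le1/m$ for $\ell\in S$. For each $x\in Lo$ choose $\gamma_x\in L$ with $\gamma_xo=x$, taking $\gamma_o=1$. The operator
$$T_{n,m}=\sum_{x\in Lo}\chi_m(x)\,\Pi_n(\gamma_x)\,a_n\,\Pi_n(\gamma_x)^*$$
is a block diagonal self-adjoint contraction, and its block at $o$ is $a_n$.

For $\ell\in S$ and $x\in Lo$, the element $r=\gamma_{\ell x}^{-1}\ell\gamma_x$ of $L$ fixes $o$, so it lies in $R$. The block of $\Pi_n(\ell)T_{n,m}\Pi_n(\ell)^*$ at $\ell x$ is
$$\chi_m(x)\,\Pi_n(\gamma_{\ell x})\,\tau_n(r)a_n\tau_n(r)^*\,\Pi_n(\gamma_{\ell x})^*.$$
Let $R_m$ be the finite set of elements $r$ that arise from pairs $(\ell,x)$ with $\chi_m(x)\ne0$. This set does not depend on $n$. Comparing blocks gives
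$$\|[T_{n,m},\Pi_n(\ell)]\|\le\frac1m+\max_{r\in R_m}\|[\tau_n(r),a_n]\|,\qquad\ell\in S.$$
For fixed $m$, the last term tends to $0$ as $n\to\infty$. So if $m(n)\to\infty$ slowly enough, then $T_n=T_{n,m(n)}$ satisfies $\|[T_n,\Pi_n(\ell)]\|\to0$ for all $\ell\in S$.

Now apply Lemma \ref{compress} to $\Pi_n$, $T_n$ and $\cV_o$, with $\epsilon=1/n$ and finite sets $E_n$ increasing to $K$. By (i), the resulting maps define an asymptotic representation $\psi$ of $K$. By (ii), the resulting contractions define an element $b$ that commutes with $\psi(S)$, and hence with $\psi(L)$. Let $e$ be the projection given by the subspaces $\cV_o$. By (iii),
$$\psi(f)e=e\psi(f)e=\tau(f),\quad f\in F,\qquad\qquad be=ebe=a.$$
Taking adjoints, we see that $e$ commutes with $\psi(F)$ and with $b$.
\end{proof}

\begin{corollary}\label{extensionFree} Every inclusion of free groups has the extension property.
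\end{corollary}

\begin{proof} The full C*-algebra of a countable free group embeds into $C^*(\mathbb F_2)$, so it is MF. Apply Proposition \ref{extension} with $L=\{1\}$ and $a=0$.
\end{proof}

Let $R$ be a subgroup of $F$. An asymptotic representation of the double $F\ast_RF$ is the same thing as a pair $\sigma,\sigma'$ of asymptotic representations of $F$ that agree on $R$. We denote it by $\sigma\ast\sigma'$.

\begin{corollary}\label{extensionDouble} Suppose $C^*(K_0)$ is MF. Let $F\le K_0$ be free, let $L\le K_0$ be finitely generated, and put $R=F\cap L$. Let
$$K=\langle K_0,t\mid t\ell t^{-1}=\ell,\ \ell\in L\rangle,\qquad D=\langle F,tFt^{-1}\rangle\le K.$$
Then $D\cong F\ast_RF$, and $D\le K$ has the extension property.
\end{corollary}

\begin{proof} Since $t$ commutes with $R$, there is a natural surjection $F\ast_RF\to D$. It is injective by Britton's lemma \cite[Ch. IV]{LS}, because no element of $F\setminus R$ lies in $L$.

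Let $\sigma\ast\sigma'$ be an asymptotic representation of $D$, and put $\tau=\sigma\oplus\sigma'$. The flip $u=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ commutes with $\tau(R)$, and $u\tau u^*=\sigma'\oplus\sigma$. Apply Proposition \ref{extension} to $K_0$, $\tau$ and the projection $a=(1-u)/2$. Since $b$ commutes with $\psi(L)$, we can extend $\psi$ to $K$ by
$$\psi(t)=e^{i\pi b}=u\oplus e^{i\pi a'}.$$
Then $\psi|_D$ has the direct summand $(\sigma\oplus\sigma')\ast(\sigma'\oplus\sigma)=(\sigma\ast\sigma')\oplus(\sigma'\ast\sigma)$.
\end{proof}

\section{Doubles of free groups}

In this section $F$ is a free group, $R$ is an arbitrary subgroup of $F$, and $D=F\ast_RF$. For asymptotic representations $\sigma,\tau$ of $F$ that agree on $R$, we put
$$[\sigma,\tau]_D=\langle\sigma\ast\tau\rangle-\langle1\rangle$$
in the Grothendieck group of asymptotic representations of $D$. Here $1$ has the same dimension as $\sigma$. This class is additive under direct sums, and it does not change if both entries are conjugated by the same unitary.

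The proof of the next lemma uses the rotation familiar from Cuntz's work on free products \cite{Cuntz}.

\begin{lemma}\label{cocycle} Let $\sigma,\tau,\nu$ be asymptotic representations of $F$ that agree on $R$. Then
\begin{itemize}
\item[(a)] $[\tau,\tau]_D=0$;
\item[(b)] $[\sigma,\tau]_D+[\tau,\nu]_D=[\sigma,\nu]_D$;
\item[(c)] $[\tau,u\tau u^*]_D=0$ if $u=wvw^*v^*$ for unitaries $v,w$ commuting with $\tau(R)$.
\end{itemize}
\end{lemma}

\begin{proof} (a) A homotopy from $\tau$ to $1$, used on both copies of $F$, is a homotopy from $\tau\ast\tau$ to $1$. Now apply Lemma \ref{homotopy}.

(b) Let $\omega_t$ be the scalar $2\times2$ matrix of rotation by the angle $\pi t/2$. Represent the first copy of $F$ by $\sigma_n\oplus\tau_n$, and the second by $\omega_t(\tau_n\oplus\nu_n)\omega_t^*$. At an element $r\in R$ these differ by at most
$$\|\sigma_n(r)-\tau_n(r)\|+\|\nu_n(r)-\tau_n(r)\|,$$
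which tends to $0$. We get a homotopy from $(\sigma\ast\tau)\oplus(\tau\ast\nu)$ to $(\sigma\ast\nu)\oplus(\tau\ast\tau)$. The claim follows from Lemma \ref{homotopy} and (a).

(c) For unitaries $v,w$ commuting with $\tau(R)$, part (b) gives
\begin{align*}
[\tau,wv\tau v^*w^*]_D&=[\tau,w\tau w^*]_D+[w\tau w^*,wv\tau v^*w^*]_D\\
&=[\tau,w\tau w^*]_D+[\tau,v\tau v^*]_D.
\end{align*}
So $u\mapsto[\tau,u\tau u^*]_D$ is a homomorphism from the group of such unitaries to an abelian group. Hence it vanishes on commutators.
\end{proof}

In the next theorem the conjugate summand serves to cancel winding numbers, of the kind carried by Voiculescu's almost commuting unitaries \cite{Voiculescu}.

\begin{theorem}\label{stablyTrivial} For every asymptotic representation $\rho$ of $D=F\ast_RF$ we have $\rho\oplus\bar\rho\sim1$.
\end{theorem}

\begin{proof} Write $\rho=\sigma\ast\sigma'$, and represent $\sigma,\sigma'$ by homomorphisms $\sigma_n,\sigma_n'$. Choose paths of homomorphisms $\sigma_{n,t}: F\to\cU(k_n)$, $t\in[0,1]$, from $\sigma_n$ to $\sigma'_n$. The group $R$ is free; let $r_1,r_2,\dots$ be a basis of it, finite or infinite. Using the logarithm with imaginary part in $(-\pi,\pi]$, put
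$$\gamma_{n,i}(t)=\sigma_{n,t}(r_i)\exp\big(t\log(\sigma_n'(r_i)^*\sigma_n(r_i))\big).$$
This is a closed loop in $\cU(k_n)$. Since $\sigma$ and $\sigma'$ agree on $R$, for each $i$ we have
\begin{equation}\label{loops}
\lim_{n\to\infty}\ \sup_t\|\gamma_{n,i}(t)-\sigma_{n,t}(r_i)\|=0.
\end{equation}

Now replace each of $\sigma$, $\sigma'$, $\sigma_{n,t}$ and $\gamma_{n,i}$ by its direct sum with its complex conjugate, keeping the same notation. We must prove that $[\sigma,\sigma']_D=0$. Formula (\ref{loops}) still holds, and the loops $\gamma_{n,i}$ now lie in the simply connected group $SU(2k_n)$. Choose homotopies of loops $\gamma_{n,i}^s$, $s\in[0,1]$, with $\gamma_{n,i}^0=\gamma_{n,i}$ and $\gamma^1_{n,i}\equiv1$.

Enumerate a basis of $F$. By uniform continuity there is $N=N(n)\ge2$ such that $|t-t'|\le1/N$ implies
\begin{equation}\label{mesh}
\|\sigma_{n,t}(f)-\sigma_{n,t'}(f)\|<\frac1n,\qquad\|\gamma^s_{n,i}(t)-\gamma^s_{n,i}(t')\|<\frac1n
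\end{equation}
for the first $n$ basis elements $f$ of $F$, all $i\le n$ and all $s$. Let $\tau$ be the asymptotic representation of $F$ given by
$$\tau_n=\bigoplus_{j=0}^{N-1}\sigma_{n,j/N}.$$
Separating the summand with $j=0$, write $\tau=\sigma\oplus\theta$. Let $u=(u_n)$ be the cyclic permutation of the blocks:
$$u_n(x_0\oplus\dots\oplus x_{N-1})u_n^*=x_{N-1}\oplus x_0\oplus\dots\oplus x_{N-2}.$$
By (\ref{mesh}), $u\tau u^*=\sigma'\oplus\theta$. Hence $u$ commutes with $\tau(R)$, and by Lemma \ref{cocycle}(a)
\begin{equation}\label{reduction}
[\sigma,\sigma']_D=[\tau,u\tau u^*]_D.
\end{equation}
We will show that $u$ becomes a commutator as in Lemma \ref{cocycle}(c) after $\tau$ is enlarged.

The pair $(\tau|_R,u)$ is an asymptotic representation of the group
$$R\times\mathbb Z=\langle z,r_1,r_2,\dots\mid zr_i=r_iz\ \text{ for all } i\rangle.$$
Consider the assignments
$$r_i\mapsto\bigoplus_{j=0}^{N-1}\gamma^s_{n,i}(j/N),\qquad z\mapsto u_n,\qquad s\in[0,1].$$
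Since the loops $\gamma^s_{n,i}$ are closed, (\ref{mesh}) shows that the images of $z$ and $r_i$ commute up to $1/n$ whenever $i\le n$. By (\ref{loops}), we have therefore defined a homotopy from $(\tau|_R,u)$ to $(1,u)$. The groups $\mathbb Z$ and $R$ are free, so $(1,u)$ and $(\tau|_R,1)$ are both homotopic to $(1,1)$. Lemma \ref{homotopy} gives
$$(\tau|_R,u)\sim(\tau|_R,1).$$

Thus there are an asymptotic representation $(\nu,v)$ of $R\times\mathbb Z$ and a unitary $w$ such that $w$ commutes with $\tau|_R\oplus\nu$ and $w(1\oplus v)w^*=u\oplus v$. Hence
$$u\oplus1=w(1\oplus v)w^*(1\oplus v)^*$$
is a commutator of two unitaries commuting with $\tau|_R\oplus\nu$. By Corollary \ref{extensionFree}, there is an asymptotic representation $\psi$ of $F$ such that $\psi|_R=\nu\oplus\nu'$ for some $\nu'$. Extend both unitaries by the identity on the summand $\nu'$. Then Lemma \ref{cocycle}(c) applies to $\tau\oplus\psi$, and
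$$0=[\tau\oplus\psi,\ u\tau u^*\oplus\psi]_D=[\tau,u\tau u^*]_D.$$
By (\ref{reduction}), the proof is complete.
\end{proof}

\section{The embedding theorem}

For groups $D\le K$ and a homomorphism $\phi: D\to G$, let
$$H(K,D,\phi)=\langle K\times G,\ s\mid s(d,1)s^{-1}=(d,\phi(d)),\ d\in D\rangle.$$
This is the HNN-extension that appears in Higman's rope trick. We identify $G$ with the subgroup $\{1\}\times G$.

\begin{proposition}\label{rope} Suppose that $K$ is a central tower, that $D\le K$ has the extension property, and that $D\cong F\ast_RF$ for a free group $F$ and a subgroup $R\le F$. Let $\phi: D\to G$ be any homomorphism, and put $H=H(K,D,\phi)$. Then $G\le H$ has the extension property, and $H$ is MF relative to $G$.
\end{proposition}

\begin{proof} We first show that $K\times G\le H$ has the extension property. Let $\rho$ be an asymptotic representation of $K\times G$. Define asymptotic representations of $D$ by
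$$\alpha(d)=(\rho\oplus\bar\rho)(d,1),\qquad\beta(d)=(\rho\oplus\bar\rho)(d,\phi(d)).$$
By Theorem \ref{stablyTrivial}, $\alpha\sim1\sim\beta$. So $\alpha\oplus\theta\cong\beta\oplus\theta$ for some $\theta$. Choose an asymptotic representation $\psi$ of $K$ such that $\theta$ is a direct summand of $\psi|_D$. Then there is a unitary $w$ with
$$w(\alpha\oplus\psi|_D)w^*=\beta\oplus\psi|_D.$$
Regard $\psi$ as an asymptotic representation of $K\times G$ that is trivial on $G$. The last equality says that $\rho\oplus\bar\rho\oplus\psi$ extends to $H$ by $s\mapsto w$.

Since $G$ is a retract of $K\times G$, it follows that $G\le H$ has the extension property. By Proposition \ref{HNN}, $H$ is MF relative to $K\times G$, and by Corollary \ref{tower}, $K\times G$ is MF relative to $G$.
\end{proof}

We apply Proposition \ref{rope} twice, first to make the number of generators finite and then to make the number of relations finite.

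\begin{theorem}\label{threeGenerators} Every countable group $G$ embeds into a $3$-generated group $H$ such that $G\le H$ has the extension property and $H$ is MF relative to $G$. If $G$ is recursively presented, then $H$ can be chosen recursively presented.
\end{theorem}

\begin{proof} Let $g_1,g_2,\dots$ generate $G$. Let $K$ be the free group on $a,b$, and let $D\le K$ be the subgroup with basis $d_i=a^iba^{-i}$, $i\ge1$. Define $\phi: D\to G$ by $\phi(d_i)=g_i$. Since $D=D\ast_DD$, Corollary \ref{extensionFree} shows that Proposition \ref{rope} applies to $H=H(K,D,\phi)$.

In $H$ we have $g_i=d_i^{-1}sd_is^{-1}$, so $H$ is generated by $a,b,s$. It is defined by the relations of $G$ and the relations $[g_i,a]=[g_i,b]=1$, with this expression substituted for $g_i$. If the relations of $G$ are recursively enumerable, then so are these.
\end{proof}

\begin{theorem}\label{main} Every recursively presented group $G$ embeds into a finitely presented group $H$ such that $G\le H$ has the extension property and $H$ is MF relative to $G$.
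\end{theorem}

\begin{proof} By Theorem \ref{threeGenerators} and transitivity, we can assume that $G=F/R$, where $F$ is free on a finite set $X$. By Higman's theorem \cite{Higman}, $G$ is a subgroup of a finitely presented group $P$. No approximation property of $P$ will be needed. Write $P=\mathbb F/N$, where $\mathbb F$ is free on a finite set $Y\supset X$ and $N\cap F=R$. The subgroup $N$ is the normal closure of a finite set $Z$.

Consider the fibre product \cite{Mihailova}
$$L=\{(x,y)\in\mathbb F\times\mathbb F\mid xN=yN\}.$$
It is generated by the finitely many elements $(y,y)$, $y\in Y$, and $(z,1)$, $z\in Z$. Identify $F$ with $F\times\{1\}$. Then $F\cap L=R$. The group
$$K=\langle\mathbb F\times\mathbb F,\ t\mid t\ell t^{-1}=\ell,\ \ell\in L\rangle$$
is a finitely presented central tower. By Corollaries \ref{tower} and \ref{extensionDouble}, its subgroup $D=\langle F,tFt^{-1}\rangle$ is isomorphic to $F\ast_RF$, and $D\le K$ has the extension property.

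Define $\phi: D\to G$ by $\phi(f)=fR$ and $\phi(tft^{-1})=1$ for $f\in F$. This is well defined because both formulas are trivial on $R$. Let $H=H(K,D,\phi)$. By Proposition \ref{rope}, it only remains to check that $H$ is finitely presented.

Let $\tilde F=\{\tilde f\mid f\in F\}$ be a new copy of $F$, and consider the finitely presented group
$$H'=\langle K\times\tilde F,\ s\mid sxs^{-1}=x\tilde x,\ \ s(txt^{-1})s^{-1}=txt^{-1},\ \ x\in X\rangle.$$
Then $H$ is the quotient of $H'$ by the relations $\tilde r=1$, $r\in R$. Since $\tilde F$ commutes with $K$, in $H'$ we have $sfs^{-1}=f\tilde f$ and $s(tft^{-1})s^{-1}=tft^{-1}$ for all $f\in F$. If $r\in R$, then $r=trt^{-1}$ in $K$, and so
$$r\tilde r=srs^{-1}=s(trt^{-1})s^{-1}=trt^{-1}=r.$$
Thus the relations $\tilde r=1$ already hold in $H'$, and $H=H'$.
\end{proof}

\begin{corollary}\label{higmanMF} Let $G$ be a finitely generated group.
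\begin{itemize}
\item[(a)] $G$ embeds into a finitely presented MF group if and only if $G$ is recursively presented and MF.
\item[(b)] $G$ embeds into a finitely presented group with MF full C*-algebra if and only if $G$ is recursively presented and $C^*(G)$ is MF.
\end{itemize}
The ``if'' parts hold also for groups that are not finitely generated.
\end{corollary}

\begin{proof} The ``if'' parts follow from Theorem \ref{main} and Remark \ref{relative}. Conversely, a finitely generated subgroup of a finitely presented group is recursively presented, a subgroup of an MF group is MF, and $C^*(G)\subset C^*(H)$ whenever $G\le H$.
\end{proof}

\begin{remark} We make no claim about reduced C*-algebras. In the proof of Proposition \ref{rope} the group $G$ acts trivially on the added summand $\psi$, whose dimension we do not control. So the argument controls neither normalized traces nor the reduced norm.
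\end{remark}

\section{The word problem and examples}

\begin{theorem}\label{wordProblem} If $G$ is finitely generated and has solvable word problem, then the group $H$ in Theorem \ref{main} can be chosen to have solvable word problem.
\end{theorem}

\begin{proof} Olshanskii and Sapir \cite{OS} proved that such a group embeds quasi-isometrically into a finitely presented group with solvable word problem. Use this group as $P$ in the proof of Theorem \ref{main}. Since $G$ is undistorted in $P$, membership in $G$ is decidable in $P$. It follows that membership in each of the subsets $F$, $L$ and
$$FL=\{(x,y)\mid xy^{-1}N\in G\}$$
is decidable in $\mathbb F\times\mathbb F$. In particular, for any element of $K$ we can compute a reduced form $k_0t^{e_1}k_1\cdots t^{e_m}k_m$. So $K$ has solvable word problem.

The elements of $D$ are exactly those that have a reduced form with exponents $1,-1,\dots,1,-1$ (possibly none) and with all coefficients in $F$. By Britton's lemma, two reduced forms of one element have the same exponents, and their first coefficients lie in the same left coset of $L$. This gives the following test for membership in $D$. Check the exponents. If $m>0$, check that $k_0\in FL$, write $k_0=f\ell$, move $\ell$ past $t^{e_1}$, and repeat with the next coefficient. Accept if all checks succeed and the last coefficient lies in $F$. The choice of $f$ does not matter, since two choices differ by an element of $R$, which lies in $F$ and commutes with $t$.

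The test expresses an element of $D$ in the generators of $D$, so it also computes $\phi$. Hence both associated subgroups of the HNN-extension $H(K,D,\phi)$ have decidable membership in $K\times G$, and the isomorphism between them is computable in both directions. By Britton's lemma, $H$ has solvable word problem.
\end{proof}

\begin{corollary}\label{amenable} Every recursively presented amenable group embeds into a finitely presented group with MF full C*-algebra.
\end{corollary}

\begin{proof} The C*-algebra of an amenable group is quasidiagonal \cite{TWW}, and hence MF. Apply Corollary \ref{higmanMF}(b).
\end{proof}

\begin{example} Hall's universal locally finite group $U$ is the union of a computable chain of finite symmetric groups. So the amenable group $U\times\bigoplus_{\mathbb N}(\mathbb Q\oplus\mathbb Q/\mathbb Z)$ is recursively presented. By Corollary \ref{amenable}, there is a finitely presented group with MF full C*-algebra that contains all countable locally finite groups and all countable abelian groups.
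\end{example}

\begin{corollary}\label{linear} There is a finitely presented MF group that contains every countable subgroup of $GL_n(\mathbb C)$, for every $n$.
\end{corollary}

\begin{proof} Let $\Omega$ be the algebraic closure of $\mathbb Q(t_1,t_2,\dots)$. Every countable subfield of $\mathbb C$ embeds into $\Omega$, so $G=\bigoplus_nGL_n(\Omega)$ contains all the groups in question. The field $\Omega$ is computable \cite{Rabin}, so the multiplication table of $G$ is a recursive presentation. By Malcev's theorem, every finitely generated subgroup of $G$ is residually finite. The regular representations of suitable finite quotients of these subgroups give an injective asymptotic representation of $G$. Now apply Corollary \ref{higmanMF}(a).
\end{proof}

\end{document}
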